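\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\maj}{\mathrm{maj}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\nec}{\mathrm{ne}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Fill}{\mathbf{F}(\M,\mathbf{s};A)}
\newcommand{\qbin}[2]{\genfrac[]{0pt}{}{#1}{#2}_q}

\begin{document}

\title{A Short Proof of the Major Index Formula\\
for 01-Fillings of Moon Polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
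Chen, Poznanovi\'c, Yan and Yang defined a major index for 01-fillings of a
moon polyomino with at most one 1 in each row. They proved that, for
prescribed column sums and empty rows, its generating function is a product of
$q$-binomial coefficients, the same product that counts north-east chains. We
give a short, self-contained proof. When copies of a new letter are inserted
into a word, the value of that letter has no effect on the distribution of
descent sets. Yet changing it from the largest letter to the smallest shifts
the major index of each word by a known amount. Together these facts give a
linear equation whose solution is the $q$-binomial coefficient. We also give a
short bijection taking the major index to the number of north-east chains.
\end{abstract}

\section{Introduction}

For a word $w=w_1\cdots w_n$ with integer letters, put
\[
\Des(w)=\{i: w_i>w_{i+1}\},\qquad
\maj(w)=\sum_{i\in\Des(w)}i,\qquad
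\inv(w)=\#\{i<j: w_i>w_j\}.
\]
MacMahon~\cite{Mac} discovered that the major index $\maj$ and the inversion
number $\inv$ are equidistributed over the rearrangements of any word, and
Foata~\cite{Foata} explained this by a bijection. For set partitions, where
crossings take the place of inversions, an analogous statistic was found by
Chen, Gessel, Yan and Yang~\cite{CGYY}.

Both words and set partitions can be drawn as 01-fillings of moon polyominoes.
Inversions and crossings then become north-east chains, whose generating
function Kasraoui~\cite{Kas} expressed as a product of $q$-binomial
coefficients. Chen, Poznanovi\'c, Yan and Yang~\cite{CPYY} extended the major
index to these fillings, and their main theorem says that it has the same
generating function. They remove a shortest column and so reduce the theorem
to the following identity. If $u$ is a word of length $k$, the letter $z$ does
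not occur in $u$, and $S(u,z,s)$ is the set of words obtained by inserting $s$
copies of $z$ into $u$, then
\begin{equation}\label{insertion}
\sum_{w\in S(u,z,s)}q^{\maj(w)}=q^{\maj(u)}\qbin{k+s}{s}.
\end{equation}

The difficulty lies in~\eqref{insertion}. The proof in~\cite{CPYY} starts from
a decreasing word $u$ and alters its descent set one transposition at a time,
with a case-by-case bijection at each step. A largest and a smallest $z$ have
to be treated separately. Two alternatives are pointed out there: a recursive
transformation of Foata and Han~\cite{FH}, which covers a smallest $z$, and an
argument suggested by Gessel, which passes through the infinite generating
series of $P$-partitions. The identity also follows from the shuffle formula
of Stanley~\cite{Sta} and Garsia and Gessel~\cite{GG}, for which
Novick~\cite{Nov} gave a bijective proof and Zeilberger~\cite{Z} a short one.

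Our purpose is to prove the theorem with less. We keep the column-by-column
reduction of~\cite{Kas,CPYY}, but we play the two extreme values of $z$
against each other. They give the same sum $F_s$ in~\eqref{insertion}, and
comparing them term by term yields $(1-q^s)F_s=(1-q^{k+s})F_{s-1}$ at once.
The word $u$ stays fixed and its descents are never examined. No recursive
transformation or infinite series is needed, and the answer does not have to
be known in advance.

Section~\ref{S:def} recalls the definitions, and Section~\ref{S:words}
describes a filling as a sequence of insertions. Section~\ref{S:gf} proves the
product formula and the equidistribution. Section~\ref{S:bij}, which is not
needed for these results, gives a one-page substitute for the bijective proof
that occupies Section~5 and the appendix of~\cite{CPYY}.

\section{Fillings and their major index}\label{S:def}

A \emph{moon polyomino} $\M$ is a finite set of cells of the square grid whose
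rows and columns have no gaps and whose columns are nested: of any two
columns, one meets all the rows met by the other. A \emph{filling} writes $0$
or $1$ in every cell, with at most one $1$ per row. A \emph{north-east chain}
is a pair of $1$'s, one strictly above and strictly to the right of the other,
that span a rectangle lying in $\M$. We write $\nec(M)$ for the number of such
chains in a filling $M$.

Label the $m$ columns of $\M$ with the letters $m,m-1,\dots,1$ from left to
right. The \emph{word} of a filling, or of a part of it, lists the column
labels of its $1$'s from bottom to top. In a rectangle, the north-east chains
are exactly the inversions of the word.

\begin{definition}[{\cite[Definitions 2.1 and 2.2]{CPYY}}]\label{D:maj}
The major index of a filled rectangle is the major index of its word. If
$R_1,\dots,R_r$ are the restrictions of a filling $M$ to the maximal
rectangles of $\M$, from the shortest to the tallest, then
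\[
\maj(M)=\sum_{i=1}^{r}\maj(R_i)-\sum_{i=1}^{r-1}\maj(R_i\cap R_{i+1}).
\]
\end{definition}

In~\cite{CPYY} the value for a rectangle is written as a sum, over the
nonempty rows, of the number of descents weakly above the row. This is the
same number, since a descent at position $i$ is counted $i$ times.

A column lying between two others is at least as long as the shorter of them.
We can therefore number the columns $c_1,\dots,c_m$ so that each $c_j$ is a
shortest column among $c_j,\dots,c_m$ and is also the leftmost or the
rightmost of them. Fix any such numbering; the order $\prec$ of~\cite{CPYY} is
one. Let $z_j$ be the label of $c_j$.

Given a set $A$ of rows and nonnegative integers $\mathbf{s}=(s_1,\dots,s_m)$,
let $\Fill$ be the set of fillings that have $s_j$ ones in $c_j$ for each $j$
and whose set of empty rows is $A$. We assume throughout, as is implicit
in~\cite{CPYY}, that $s_1+\dots+s_m$ is the number of rows outside $A$. Put
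\[
h_j=\#\{\text{rows outside $A$ that meet $c_j$}\}-(s_1+\dots+s_{j-1}).
\]
Finally, $\qbin{h}{s}=\prod_{i=1}^{s}(1-q^{h-s+i})/(1-q^i)$ for $0\le s\le h$,
and $\qbin{h}{s}=0$ otherwise.

\section{Fillings as sequences of insertions}\label{S:words}

For $M\in\Fill$, let $W_j$ be the word of the rectangle formed by the columns
$c_j,\dots,c_m$ and the rows that meet $c_j$. Let $U_j$ be $W_j$ with the
letters $z_j$ erased. The two propositions below put the column-by-column
method of~\cite{Kas,CPYY} in the form we need.

\begin{proposition}\label{P:sum}
For every $M\in\Fill$,
\[
\maj(M)=\sum_{j=1}^m\bigl(\maj(W_j)-\maj(U_j)\bigr),\qquad
\nec(M)=\sum_{j=1}^m\bigl(\inv(W_j)-\inv(U_j)\bigr).
\]
\end{proposition}

\begin{proof}
There is one maximal rectangle for each column length $\ell$. It consists of
the rows of a column of length $\ell$ and all columns of length at least
$\ell$. If $c_i,\dots,c_j$ are the columns of length $\ell$, this rectangle
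has word $W_i$, and its intersection with the next one has word $U_j$. (For
the tallest rectangle, $U_j=U_m$ is empty.) Since $U_t=W_{t+1}$ for
$i\le t<j$, the terms $i,\dots,j$ of the first sum add up to
$\maj(W_i)-\maj(U_j)$. Summing over $\ell$ gives Definition~\ref{D:maj}.

Two $1$'s in columns $c_j$ and $c_l$, with $j<l$, span a rectangle in $\M$
exactly when both lie in rows that meet $c_j$. So the north-east chains
between $c_j$ and later columns are the inversions of $W_j$ that involve
$z_j$.
\end{proof}

\begin{proposition}\label{P:build}
If $h_j<s_j$ for some $j$, then $\Fill$ is empty. Otherwise each filling
arises exactly once by choosing $W_m,W_{m-1},\dots,W_1$ in turn, as follows:
the earlier choices determine $U_j$, which has length $h_j-s_j$, and $W_j$ is
an arbitrary element of $S(U_j,z_j,s_j)$.
\end{proposition}

\begin{proof}
Let $\lambda_j$ and $\mu_j$ count the rows outside $A$ that lie below and
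above $c_j$, respectively. Both numbers weakly decrease with $j$. Taking words
identifies $\Fill$ with the set of words $V$ in which each $z_j$ occurs $s_j$
times, but never among the first $\lambda_j$ or the last $\mu_j$ letters. Let
$V_j$ be $V$ with $z_1,\dots,z_{j-1}$ erased. The first $\lambda_j$ and last
$\mu_j$ letters of $V$ include none of $z_1,\dots,z_j$, so
\begin{equation}\label{factor}
V_{j+1}=P_jU_jT_j,\qquad V_j=P_jW_jT_j,\qquad
|P_j|=\lambda_j,\quad |T_j|=\mu_j.
\end{equation}
Counting letters gives $|U_j|=h_j-s_j$, which must therefore be nonnegative.

Conversely, suppose that $h_j\ge s_j$ for all $j$. Start with $V_{m+1}$ empty.
For $j=m,\dots,1$, factor $V_{j+1}$ as in~\eqref{factor} and insert $s_j$
copies of $z_j$ into $U_j$ in any way to obtain $V_j$. Later insertions leave
the first $\lambda_j$ and last $\mu_j$ letters alone, so $V_1$ is the word of
a filling. Erasing letters from $V_1$ recovers all the choices.
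\end{proof}

\begin{example}\label{E:main}
Consider the filling $M$ below, with $A=\emptyset$ and word $3142132$. We take
$(z_1,z_2,z_3,z_4)=(4,1,2,3)$, so that $\mathbf{s}=(1,2,2,2)$.
\[
\begin{array}{cccc}
 &0&1& \\
 &1&0&0\\
0&0&0&1\\
0&0&1&0\\
1&0&0&0\\
 &0&0&1\\
 &1&0& \\ \hline
\mathit{4}&\mathit{3}&\mathit{2}&\mathit{1}
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
j&1&2&3&4\\ \hline
h_j&3&4&4&2\\
W_j&421&1213&3232&33\\
U_j&21&23&33&\emptyset\\
\maj(W_j)-\maj(U_j)&2&2&4&0\\
\inv(W_j)-\inv(U_j)&2&1&3&0
\end{array}
\]
Thus $\maj(M)=8$ and $\nec(M)=6$.
\end{example}

\section{The generating function}\label{S:gf}

We can now state the main theorem of~\cite{CPYY} and its consequence, which
are Theorems~4.1 and~4.5 there.

\begin{theorem}[Chen, Poznanovi\'c, Yan and Yang]\label{T:main}
For every moon polyomino $\M$,
\[
\sum_{M\in\Fill}q^{\maj(M)}=\prod_{j=1}^m\qbin{h_j}{s_j}.
\]
\end{theorem}

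\begin{corollary}\label{C:equi}
The statistics $\maj$ and $\nec$ are equidistributed over $\Fill$.
\end{corollary}

Both are proved at the end of the section, after the insertion identity.

\begin{lemma}\label{L:ins}
Identity~\eqref{insertion} holds for every word $u$ of length $k$, every
letter $z$ not in $u$, and every $s\ge0$.
\end{lemma}

\begin{proof}
Fix $u$, and let $F_s$ be the left side of~\eqref{insertion}.

\emph{Step 1: $F_s$ does not depend on $z$.} A set
$D\subseteq\{1,\dots,k+s-1\}$ cuts the $k+s$ positions into consecutive
blocks, and $\Des(w)\subseteq D$ says that $w$ is weakly increasing on each
block. To produce such a $w\in S(u,z,s)$, cut $u$ into weakly increasing,
possibly empty factors, one for each block and no longer than that block. Then
fill up each block with copies of $z$, in the only way that keeps it weakly
increasing. The number of ways to cut $u$ does not involve $z$. By
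inclusion--exclusion, neither does the number of $w$ with $\Des(w)=D$.

\emph{Step 2: compare a largest $z$ with a smallest one.} Let $s\ge1$, and let
$z$ exceed all letters of $u$. For $w\in S(u,z,s)$, form $\bar w$ by replacing
each $z$ with a fixed letter smaller than all letters of $u$. A maximal run of
$z$'s in positions $i+1,\dots,j$ contributes $j$ to $\maj(w)$, unless
$j=k+s$, when it contributes nothing. In $\bar w$ the same run contributes
$i$. Descents between adjacent letters of $u$ are unaffected. The lengths
$j-i$ of the runs add up to $s$, so
\[
\maj(\bar w)=
\begin{cases}
\maj(w)-s+(k+s),&\text{if $w$ ends in $z$,}\\
\maj(w)-s,&\text{otherwise.}
\end{cases}
\]
The words $w$ that end in $z$ contribute $F_{s-1}$ to $F_s$, because a final
$z$ creates no descent. By Step~1, the sum of $q^{\maj(\bar w)}$ is again
$F_s$. Hence $F_s=q^kF_{s-1}+q^{-s}(F_s-F_{s-1})$, that is,
\begin{equation}\label{rec}
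(1-q^s)F_s=(1-q^{k+s})F_{s-1}.
\end{equation}
Since $F_0=q^{\maj(u)}$, this proves~\eqref{insertion}.
\end{proof}

\begin{example}
For $u=32$ and $s=2$, the two rows of values below agree as multisets, as
Step~1 predicts. They differ entry by entry as in Step~2.
\[
\begin{array}{c|cccccc}
w&4432&4342&3442&4324&3424&3244\\
\maj(w)&5&4&3&3&2&1\\ \hline
\bar w&1132&1312&3112&1321&3121&3211\\
\maj(\bar w)&3&2&1&5&4&3
\end{array}
\]
\end{example}

\begin{remark}
Neither step is new by itself. Step~1 uses the classical way of counting words
whose descents lie in a given set, which goes back to MacMahon~\cite{Mac}. Its
conclusion is an instance of the shuffle compatibility of the descent set
(see~\cite{Sta,BS}), and for the extreme values of $z$ it is realized by the
map $\tau$ of~\cite[Section~5.3]{CPYY}. Rotating the alphabet, as in Step~2,
is a familiar operation on the major index; see Han~\cite{Han}. What we have
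not seen elsewhere is their combination into~\eqref{rec}. We have not examined
the details of Zeilberger's note~\cite{Z}, and claim no priority over it.
\end{remark}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:main}}]
If some $h_j<s_j$, both sides are zero. Otherwise Propositions~\ref{P:sum}
and~\ref{P:build} give
\[
\sum_{M\in\Fill}q^{\maj(M)}
=\sum_{W_m}q^{\maj(W_m)-\maj(U_m)}\cdots\sum_{W_1}q^{\maj(W_1)-\maj(U_1)},
\]
where $W_j$ ranges over $S(U_j,z_j,s_j)$. Evaluate the sums from the inside
out. By Lemma~\ref{L:ins}, the sum over $W_j$ equals $\qbin{h_j}{s_j}$,
whatever $U_j$ is.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{C:equi}}]
We recover Kasraoui's formula~\cite{Kas} in the same way. Let $B(h,s)$ be the
set of binary words of length $h$ with $s$ ones. It is classical that
$\sum_{b\in B(h,s)}q^{\inv(b)}=\qbin{h}{s}$~\cite{Mac}. The letter $z_j$ is
either the largest or the smallest of $z_j,\dots,z_m$. Form $\pi(W_j)$ by
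replacing $z_j$ with $1$ and every other letter with $0$, and then reversing
the result if $z_j$ is the smallest. Then $\pi$ is a bijection from
$S(U_j,z_j,s_j)$ to $B(h_j,s_j)$, and
\begin{equation}\label{pattern}
\inv(W_j)-\inv(U_j)=\inv(\pi(W_j)).
\end{equation}
So the preceding proof, with $\inv$ in place of $\maj$, gives the same product
for $\sum_M q^{\nec(M)}$.
\end{proof}

\section{A bijection taking $\maj$ to $\nec$}\label{S:bij}

For a bijective proof we need a counterpart of~\eqref{pattern} for the major
index. It is provided by a recursion on the last letter, in the manner of
Foata~\cite{Foata} and Foata and Han~\cite{FH}.

Fix a letter $z$, and write $\chi(P)$ for $1$ or $0$ according as $P$ is true
or false. Let $w\in S(u,z,s)$, where $u$ has length $k$, and let $y$ be any
letter. We define a binary word $\beta(w,y)\in B(k+s,s)$. If $k=0$ or $s=0$,
there is only one choice. Otherwise let $a$ be the last letter of $u$, and put
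\[
\varepsilon=\chi(z>a)+\chi(a>y)-\chi(z>y).
\]
By transitivity of $>$ and of $\le$, this number is $0$ or $1$. Write $w=w'x$,
where $x$ is $a$ or $z$. Obtain $\beta(w,y)$ from $\beta(w',x)$ by attaching
the digit $\chi(x=z)$ on the right if $\varepsilon=1$, and on the left if
$\varepsilon=0$.

\begin{lemma}\label{L:beta}
For fixed $u,z,s,y$, the map $w\mapsto\beta(w,y)$ is a bijection from
$S(u,z,s)$ to $B(k+s,s)$, and
\[
\inv(\beta(w,y))=\maj(wy)-\maj(uy)-s\,\chi(z>y).
\]
\end{lemma}

\begin{proof}
We use induction on $k+s$. If $k=0$ or $s=0$, both sets have one element and
both sides are zero, so let $k,s\ge1$. The value of $\varepsilon$ depends only
on $u,z,y$. It tells us which end of a binary word was attached last, that
digit determines $x$, and by induction the remaining digits correspond to
exactly one $w'$. So the map is a bijection.

Call the right side $d(w,y)$, and put $\delta=\maj(w)-\maj(u)$. Then
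\begin{align*}
d(w,y)&=\delta+(k+s)\chi(x>y)-k\,\chi(a>y)-s\,\chi(z>y),\\
d(w',x)&=
\begin{cases}
\delta-s\,\chi(z>a),&\text{if }x=a,\\
\delta-k\,\chi(a>z),&\text{if }x=z.
\end{cases}
\end{align*}
Hence $d(w,y)-d(w',x)$ is $s\varepsilon$ if $x=a$, and $k(1-\varepsilon)$ if
$x=z$. This is the number of inversions created by the attached digit: a $0$
creates $s$ on the right and none on the left, while a $1$ creates $k$ on the
left and none on the right.
\end{proof}

Let $\infty$ denote a letter larger than all others. Applying the lemma with
$z=z_j$ gives
\begin{equation}\label{majpattern}
\maj(W_j)-\maj(U_j)=\inv(\beta(W_j,\infty)).
\end{equation}
When $z$ is smaller than every letter of $u$, the reversal of
$\beta(w,\infty)$ marks the positions of $z$ in the word $\mathbf{F}_3(w)$ of
Foata and Han~\cite[Section~4]{FH}. Thus $\beta$ is their map, rewritten and
extended to arbitrary $z$.

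\begin{theorem}
For each $M\in\Fill$ there is a unique $\psi(M)\in\Fill$ whose words $W'_j$
satisfy $\pi(W'_j)=\beta(W_j,\infty)$ for all $j$. The map $\psi$ is a
bijection, and $\maj(M)=\nec(\psi(M))$.
\end{theorem}

\begin{proof}
At step $j$ of Proposition~\ref{P:build} the word $U_j$ is already known, and
each of $\pi$ and $\beta(\,\cdot\,,\infty)$ matches the choices of $W_j$
bijectively with $B(h_j,s_j)$. Therefore $M\mapsto(\pi(W_j))_j$ and
$M\mapsto(\beta(W_j,\infty))_j$ are both bijections from $\Fill$ to
$\prod_j B(h_j,s_j)$. By Proposition~\ref{P:sum}, \eqref{pattern}
and~\eqref{majpattern}, the total number of inversions in the $m$ binary words
is $\nec(M)$ for the first map and $\maj(M)$ for the second. The map $\psi$ is
the second followed by the inverse of the first.
\end{proof}

\begin{example}
For the filling of Example~\ref{E:main}, the words $\beta(W_j,\infty)$ are
$100$, $0110$, $1100$ and $11$. Decoding them with $\pi$, from the last to the
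first, produces $33$, $3322$, $331122$ and finally $3341122$. This is the word
of $\psi(M)$, which has $8=\maj(M)$ north-east chains.
\end{example}

\end{document}
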